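\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\allones}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}

\title{Short Proofs for the Structure of Lehman Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A square $(0,1)$-matrix $A$ is a \emph{Lehman matrix} if $AB^T=J+kI$ has a square $(0,1)$-solution $B$, where $k=-1$ or $k$ is a positive integer. Mayhew, Pivotto and Royle showed that two reversible graph operations, one on $3$-rung ladders and one on bicliques, turn Lehman matrices into Lehman matrices. We obtain each result from a single matrix identity, which covers both directions and both signs of $k$, and shows that their sufficient conditions are also necessary. The same authors determined the minimally nonideal matrices whose core is a projective plane of order two or three. We give a short proof that works for every order, and so confirm their conjecture that the incidence matrix of the Fano plane is the only minimally nonideal matrix whose core is a non-degenerate projective plane.
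\end{abstract}

\section{Introduction}

The subject of this paper is the following matrix equation, in which $J$ denotes the all-ones matrix.

\begin{definition}
Let $k\in\{-1,1,2,3,\ldots\}$ and $n\geq2$. An $n\times n$ $(0,1)$-matrix $A$ is a \emph{Lehman matrix with parameter $k$} if some $n\times n$ $(0,1)$-matrix $B$ satisfies $AB^T=J+kI$. A \emph{Lehman graph} is a simple bipartite graph having such an $A$ as its bipartite adjacency matrix.
\end{definition}

Both $A$ and $B$ have constant row and column sums, say $r$ and $s$, with $rs=n+k$ \cite{BR,CGPW}. The triple $(n,r,s)$ is the \emph{type} of the graph, and the graph is \emph{negative} if $k=-1$.

The main result of Mayhew, Pivotto and Royle \cite{MPR} consists of two constructions. When $k=\pm1$, a $3$-rung ladder can be removed from any cubic Lehman graph with more than ten vertices, or inserted at a suitable pair of edges, without changing $k$. Also, a partition of a Lehman graph into copies of $K_{r-1,r-1}$ can be compressed to a perfect matching, or a suitable perfect matching expanded, and this changes the sign of $k$. Their computer search, which we do not revisit, shows that the constructions account for all cubic Lehman matrices with $k=1$ and $n\leq20$. We recall the two settings in which these matrices occur, and then describe our proofs.

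\subsection{Partitionable Graphs}

Chv\'atal, Graham, Perold and Whitesides \cite{CGPW} related the equation $AB^T=J-I$ to partitionable graphs, a class containing all minimal imperfect graphs. Boros, Gurvich and Hougardy \cite{BGH} gave a recursive construction for partitionable graphs. As explained in \cite{MPR}, the ladder operations for $k=-1$ are a case of that construction.

\subsection{Minimally Nonideal Clutters}

Lehman \cite{Leh} proved that, apart from one degenerate family, the minimum weight rows of a minimally nonideal (mni) matrix form a Lehman matrix with $k>0$, called its \emph{core}. L\"utolf and Margot \cite{LM} catalogued small examples, and Wang \cite{Wang} found an infinite family which is recognised in \cite{MPR} as a family of biclique expansions.

The incidence matrix of a projective plane of order $q$ is a Lehman matrix with $k=q$. Novick \cite{Nov} showed that, for $q\geq2$, it is mni only when $q=2$. Cornu\'ejols, Guenin and Tun\c{c}el \cite{CGT} asked whether a larger plane can be the core of an mni matrix; see also \cite{KS}. Theorems 6.4 and 6.5 of \cite{MPR} say that an mni matrix with core $\mathrm{PG}(2,2)$ is square, and that none has core $\mathrm{PG}(2,3)$. Conjecture 6.2 there excludes all larger orders as well.

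\medskip

In \cite{MPR} the two constructions occupy thirteen lemmas, propositions and corollaries. For each operation and each direction, a candidate for the new matrix $B$ is described and then verified by cases, and further arguments exclude degenerate configurations. Here $B$ is computed from $A^{-1}$, so no candidate has to be found or verified. Ladder reduction turns out to be a Schur complement, and biclique compression is the passage from $I+UV$ to $I+VU$. Once parallel edges are allowed during the calculation, one observation excludes them afterwards for both operations. Describing $B$ through $A^{-1}$ is not new (see \cite{CGT} and \cite[Section 2]{MPR}), and the two inversion formulas we use are textbook identities \cite[Chapter 0]{HJ}. What we add is the identification of the operations with these formulas.

Section~\ref{prelims} sets up notation. Sections~\ref{ladders} and~\ref{bicliques} prove the results on ladders and on bicliques. Section~\ref{planes}, which can be read independently, proves the conjecture on projective planes. Its only substantial input is Lehman's theorem, which is also the starting point in \cite{MPR}, and it needs no classification of blocking sets. No result of \cite{MPR} is assumed anywhere.

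\section{Preliminaries}
\label{prelims}

Graphs are bipartite and $r$-regular with $r\geq3$, and may have parallel edges unless they are called simple or Lehman. If $G$ has $n$ black and $n$ white vertices, then $A_G$ is the $n\times n$ matrix whose $(b,w)$-entry counts the edges between the black vertex $b$ and the white vertex $w$.

If $A=A_G$ is invertible and $k$ is a non-zero integer, the \emph{$k$-partner} of $G$ is
\[
B=\tfrac1rJ+k(A^{-1})^T.
\]
Since $AJ=JA=rJ$, the row and column sums of $B$ equal $s=(n+k)/r$, and
\begin{equation}
\label{eq:lehman}
AB^T=B^TA=J+kI.
\end{equation}
We call $G$ \emph{$k$-admissible} if $A$ is invertible and $B$ is a $(0,1)$-matrix. For $n\geq2$ and $k\geq-1$ the matrix $J+kI$ is invertible. So the Lehman graphs with parameter $k$ are exactly the simple $k$-admissible graphs. Usually simplicity is automatic.

\begin{lemma}
\label{simple}
If $G$ is $k$-admissible, $k=\pm1$ and $n\geq r$, then $G$ is simple.
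\end{lemma}

\begin{proof}
Suppose that $A(b,w)\geq2$. Every $1$ in column $w$ of $B$ gives an entry of at least $2$ in row $b$ of $AB^T=J+kI$. Hence $s\leq1$ if $k=1$, and $s=0$ if $k=-1$. In both cases $n=rs-k<r$.
\end{proof}

We keep the vocabulary of \cite{MPR}. In a Lehman graph, the \emph{mate} $\Gamma(v)$ of a vertex $v$ is the support of its row or column in $B$. By the diagonal entries of \eqref{eq:lehman}, $\Gamma(v)$ contains exactly $k+1$ neighbours of $v$. In particular, if $r=3$ and $k=1$, the edges $bw$ with $B(b,w)=0$ form a perfect matching. They are the \emph{rungs}, and the other edges form the \emph{auxiliary graph}.

\section{Ladder reduction and insertion}
\label{ladders}

Let $G$ be a simple cubic bipartite graph. A \emph{$3$-rung ladder segment} is an induced subgraph $L$ on black vertices $b_0,b_1,b_2$ and white vertices $w_0,w_1,w_2$, with $b_i$ adjacent to $w_j$ exactly when $|i-j|\leq1$. Four edges leave $L$, and we name their other ends so that these edges are
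\[
b_0w_L,\qquad b_2w_R,\qquad b_Lw_0,\qquad b_Rw_2.
\]
We do not assume that $b_L\neq b_R$ or $w_L\neq w_R$. The \emph{reduction} $G{\downarrow}L$ is formed by deleting the vertices of $L$ and adding new edges $b_Lw_R$ and $b_Rw_L$. Passing from $G{\downarrow}L$ back to $G$ is \emph{insertion} at these two edges.

\begin{theorem}
\label{ladderthm}
Let $G$ be a simple cubic bipartite graph with more than ten vertices, let $L$ be a $3$-rung ladder segment of $G$, and let $k=\pm1$. Then $G$ is a Lehman graph with parameter $k$ if and only if $H=G{\downarrow}L$ is a Lehman graph with parameter $k$ whose mates satisfy the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma(b_L)\cap\Gamma(b_R)=\emptyset$ and $\Gamma(w_L)\cap\Gamma(w_R)=\emptyset$.
\item If $k=1$, then $w_R\in\Gamma(b_L)$ and $w_L\in\Gamma(b_R)$. If $k=-1$, then $w_L\notin\Gamma(b_L)$ and $w_R\notin\Gamma(b_R)$.
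\end{enumerate}
\end{theorem}

\begin{proof}
Listing the vertices of $L$ last, we have
\[
A_G=\begin{bmatrix}A_0&U\\V&T\end{bmatrix},\qquad
T=\begin{bmatrix}1&1&0\\1&1&1\\0&1&1\end{bmatrix},\qquad
T^{-1}=\begin{bmatrix}0&1&-1\\1&-1&1\\-1&1&0\end{bmatrix},
\]
where $U$ and $V$ record the four edges leaving $L$. Only the corner entries of $T^{-1}$ contribute to $-UT^{-1}V$, which therefore has ones in positions $(b_L,w_R)$ and $(b_R,w_L)$ and zeros elsewhere. So $A_H$ is the Schur complement $A_0-UT^{-1}V$. Consequently $A_G$ is invertible if and only if $A_H$ is, and we may assume that both are. With $N=3kA_H^{-1}$, the block inversion formula reads
\begin{equation}
\label{eq:schur}
3kA_G^{-1}=\begin{bmatrix}N&-NUT^{-1}\\-T^{-1}VN&D\end{bmatrix},
\qquad D=T^{-1}VNUT^{-1}+3kT^{-1}.
\end{equation}

For a cubic graph, $3kA^{-1}=3B^T-J$. Thus the graph is $k$-admissible exactly when all entries of $3kA^{-1}$ lie in $\{-1,2\}$, and then the entries equal to $2$ mark the mates. We apply this test to the blocks of \eqref{eq:schur} in turn.

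The block $N$ passes if and only if $H$ is $k$-admissible. As $H$ has at least three black vertices, Lemma~\ref{simple} shows that this is the same as $H$ being a Lehman graph with parameter $k$. Assume that it is.

Let $u$ and $v$ be rows $w_R$ and $w_L$ of $N$. The rows of $-T^{-1}VN$ are $u$, $-u-v$ and $v$, so this block passes if and only if $u$ and $v$ never have a $2$ in the same position. The block $-NUT^{-1}$ is built in the same way from columns $b_R$ and $b_L$. Hence these two blocks pass if and only if (i) holds. Assume this too.

Finally, put $\alpha=N(w_R,b_R)$, $\beta=N(w_R,b_L)$, $\gamma=N(w_L,b_R)$ and $\delta=N(w_L,b_L)$, so that
\[
D=\begin{bmatrix}
\alpha&3k-\alpha-\beta&\beta-3k\\
3k-\alpha-\gamma&\alpha+\beta+\gamma+\delta-3k&3k-\beta-\delta\\
\gamma-3k&3k-\gamma-\delta&\delta
\end{bmatrix}.
\]
If $k=1$, the entries $\beta-3$ and $\gamma-3$ pass only when $\beta=\gamma=2$. This is (ii), and with (i) it gives $\alpha=\delta=-1$. If $k=-1$, then $\beta=\gamma=-1$, because no vertex has a neighbour in its mate. The entries $-2-\alpha$ and $-2-\delta$ then pass only when $\alpha=\delta=-1$, which again is (ii). Conversely, under (ii) the matrix $D$ is
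\[
\begin{bmatrix}-1&2&-1\\2&-1&2\\-1&2&-1\end{bmatrix}
\quad\text{or}\quad
\begin{bmatrix}-1&-1&2\\-1&-1&-1\\2&-1&-1\end{bmatrix}
\]
respectively, and it passes.
\end{proof}

If $G$ has type $(n,3,s)$, then $H$ has type $(n-3,3,s-1)$, since $3s=n+k$. Mates are non-empty, so (i) gives $b_L\neq b_R$ and $w_L\neq w_R$. Since $H$ is simple, neither $b_Lw_R$ nor $b_Rw_L$ is an edge of $G$. The forward implication therefore contains Lemma 3.1 and Proposition 3.2 of \cite{MPR}, while the backward implication is their Propositions 3.3 and 3.6. Their criterion for insertion next to a rung also follows.

\begin{corollary}
Let $b_Lw_L$ be a rung of a cubic Lehman graph with $k=1$, and let $b_Lw_R$ and $b_Rw_L$ be edges other than this rung. Insertion at these two edges gives a Lehman graph with $k=1$.
\end{corollary}

\begin{proof}
Neither edge is a rung, which gives (ii). A vertex $w\in\Gamma(b_L)\cap\Gamma(b_R)$ would satisfy $(B^TA)(w,w_L)\geq2$, so $w=w_L$ by \eqref{eq:lehman}. But $w_L\notin\Gamma(b_L)$. Exchanging the colours gives the other half of (i).
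\end{proof}

\section{Biclique compression and expansion}
\label{bicliques}

Let $G$ be a simple $r$-regular bipartite graph whose vertices are partitioned into $m$ \emph{blocks}, each inducing $K_{r-1,r-1}$. The edges joining different blocks form a perfect matching $E$ of $G$, so $m\geq2$. The \emph{compression} $H$ is formed by shrinking each block to a single edge, merging the vertices of each colour in the block and keeping all edges of $E$. It is $r$-regular, and the shrunken blocks form a perfect matching $\mathcal M$ of $H$, whose complement is $E$. We call $G$ the \emph{expansion} of $H$ along $\mathcal M$. Any perfect matching of a simple $r$-regular bipartite graph can be expanded: split each vertex into $r-1$ vertices, one for each of its non-matching edges, and replace each matching edge by a complete bipartite graph.

\begin{theorem}
\label{bicliquethm}
Let $G$, $H$ and $\mathcal M$ be as above, and suppose that $G$ is not the cube. Then $G$ is a Lehman graph with parameter $k$ if and only if one of the following holds.
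\begin{enumerate}[label=\textup{(\roman*)}]
\item $k=1$ and $H$ is a negative Lehman graph.
\item $k=-1$, $r=3$, and $H$ is a Lehman graph with parameter $1$ whose set of rungs is $\mathcal M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Label each vertex of $G$ by its edge in $E$, and each vertex of $H$ by its block. For $e\in E$, let $i(e)$ and $j(e)$ be the blocks containing the black and white ends of $e$. Let $U$ be the $E\times m$ matrix with ones in the positions $(e,i(e))$, and $V$ the $m\times E$ matrix with ones in the positions $(j(e),e)$, all other entries being zero. Then
\[
A_G=I+UV,\qquad A_H^T=I+VU.
\]
(This is the familiar factorisation relating a digraph to its line digraph.) These matrices have the same determinant, so we may assume that both are invertible, and then $(I+UV)^{-1}=I-U(I+VU)^{-1}V$. Let $B$ be the $k$-partner of $G$, and $C$ the $(-k)$-partner of $H$. As $UJV=J$, we obtain $B^T=kI+UCV$, that is,
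\begin{equation}
\label{eq:push}
B^T(e,f)=
\begin{cases}
C(i(e),j(f)),&e\neq f;\\
C(i(e),j(e))+k,&e=f.
\end{cases}
\end{equation}
Since $r-1\geq2$, every entry of $C$ occurs in the first line of \eqref{eq:push}. The second line involves the entries of $C$ on the edges of $E$. So $G$ is $k$-admissible if and only if $H$ is $(-k)$-admissible and
\begin{equation}
\label{eq:edge}
C(i(e),j(e))+k\in\{0,1\}\quad\text{for all }e\in E.
\end{equation}

Suppose that $H$ is $(-k)$-admissible. Then \eqref{eq:edge} requires $k=\pm1$. By \eqref{eq:lehman}, the entries of $C$ on the $r$ edges at any black vertex sum to $1-k$. If $k=1$ they all vanish, so \eqref{eq:edge} always holds. If $k=-1$ they sum to $2$, and \eqref{eq:edge} says that the $r-1$ edges from $E$ all carry a $1$. This happens exactly when $r=3$ and $C$ vanishes on $\mathcal M$.

It remains to see that $H$ is simple in these two cases. The row sum $(m-k)/r$ of $C$ is a positive integer, so $m\geq r+k$. Lemma~\ref{simple} applies unless $k=-1$, $r=3$ and $m=2$. But then $G$ is a simple cubic bipartite graph on eight vertices, and so is the cube.
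\end{proof}

The cube is a cubic negative Lehman graph whose compression has parallel edges, so it has to be excluded. Theorem~\ref{bicliquethm} covers results 4.1--4.7 of \cite{MPR}. It also proves their remark, made without proof, that in a cubic Lehman graph with $k=1$ no perfect matching other than the rungs can be expanded.

\section{Projective planes}
\label{planes}

A \emph{clutter} $\cC$ is a family of pairwise incomparable subsets, called \emph{hyperedges}, of a set of $n$ points. We identify it with its hyperedge--point incidence matrix. Writing $v(R)=\sum_{p\in R}v_p$, we put
\[
Q(\cC)=\{v\in\mathbb R^n: v\geq0 \text{ and } v(R)\geq1\text{ for all }R\in\cC\}.
\]
The \emph{blocker} $b(\cC)$ consists of the minimal sets meeting every hyperedge. Their incidence vectors are the integral vertices of $Q(\cC)$, and $\cC$ is \emph{ideal} if there are no other vertices. For disjoint sets $X$ and $Y$ of points, the \emph{minor} obtained by deleting $X$ and contracting $Y$ consists of the minimal sets $R-Y$ with $R\in\cC$ and $R\cap X=\emptyset$. A nonideal clutter all of whose proper minors are ideal is \emph{mni}, and its \emph{core} consists of its smallest hyperedges. The \emph{degenerate projective planes} are the clutters $\{\{1,\ldots,t\},\{0,1\},\ldots,\{0,t\}\}$ for $t\geq2$.

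\begin{theorem}[Lehman \cite{Leh}; see {\cite[Chapter 4]{Cor}}]
\label{lehman}
Let $\cC$ be an mni clutter on $n$ points that is not a degenerate projective plane. Then $b(\cC)$ is mni. The cores $A$ of $\cC$ and $B$ of $b(\cC)$ are $n\times n$ matrices with constant row and column sums $r$ and $s$, and their rows can be ordered so that $AB^T=J+kI$, where $k=rs-n\geq1$. The only non-integral vertex of $Q(\cC)$ is $\frac1r\allones$.
\end{theorem}

The next theorem is Conjecture 6.2 of \cite{MPR}. The cases $q=2$ and $q=3$ are their Theorems 6.4 and 6.5.

\begin{theorem}
\label{planethm}
If the core of an mni clutter $\cC$ is a projective plane of order $q\geq2$, then $q=2$ and the hyperedges of $\cC$ are just the seven lines.
\end{theorem}

The proof uses two elementary lemmas about an arbitrary projective plane of order $q$. By a \emph{blocking set} we mean a set of points, not necessarily minimal, that meets all lines and contains none. A \emph{secant} of the set is a line meeting it at least twice.

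\begin{lemma}
\label{secants}
Every point of a blocking set $R$ lies on at least three secants, and $|R|\geq q+2$.
\end{lemma}

\begin{proof}
If $p\in R$ lies on at most two secants, then $R$ is contained in the union of two lines through $p$. Choose a point outside $R$ on each. The line joining these points misses $R$, a contradiction. For the bound, take a point outside $R$ on a secant, and count $R$ along the $q+1$ lines through that point.
\end{proof}

Fix three non-collinear points $x,y,z$, the \emph{corners}. Let $\Omega$ be the set of $(q-1)^2$ points on none of the \emph{sides} $xy$, $xz$, $yz$. Colour a line \emph{blue} if it contains a corner and is neither $xy$ nor $xz$. Colour all other lines \emph{red}.

\begin{lemma}
\label{colours}
Let $q\geq3$ and let $R$ be a blocking set.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every point lies on lines of both colours.
\item $R$ has a blue secant.
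\item If $R$ has no red secant, then $q=3$ and $R=\Omega\cup\{y,z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each corner lies on one or two red lines. Each other point on a side lies on one or two blue lines, and each point of $\Omega$ lies on exactly three blue lines. As $q+1\geq4$, this gives (i).

Suppose that $R$ has no blue secant. By Lemma~\ref{secants}, it contains no corner. Counting $R$ along the lines through $y$, $z$ and $x$ in turn gives
\[
|R|=q+|R\cap xy|=q+|R\cap xz|=q-1+|R\cap xy|+|R\cap xz|.
\]
Hence $|R|=q+1$, contrary to Lemma~\ref{secants}. This proves (ii).

Now suppose that $R$ has no red secant. By Lemma~\ref{secants}, $R\subseteq\Omega\cup\{x,y,z\}$, and every blue line through a point of $R\cap\Omega$ is a secant. As $R$ meets all three sides it contains at least two corners, and as $xy$ and $xz$ are red it contains $y$ and $z$ but not $x$. So each of the $q-1$ blue lines through $x$ meets $R$ only in $\Omega$, and does so at least twice. Let $p,p'$ be two points of $R$ on one of these lines. A point of $R$ on any of the other $q-2$ is joined to each of $p$ and $p'$ by a line through $y$ or $z$, so it is $py\cap p'z$ or $pz\cap p'y$. Therefore $2(q-2)\leq2$. Thus $q=3$, and $R$ contains all four points of $\Omega$.
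\end{proof}

\begin{proof}[Proof of Theorem~\ref{planethm}]
Apply Theorem~\ref{lehman}, with $r=q+1$ and $n=qr+1$. We begin, as in \cite[Lemma 6.6]{MPR}, by finding the core of the blocker. The diagonal entry $k+1=r(s-q)$ of $AB^T$ is positive and at most $r$, so $k=q$. Then $AB^T=J+qI=AA^T$, and $B=A$. The lines therefore belong to both $\cC$ and $b(\cC)$, and every other hyperedge of either clutter is a blocking set.

If $q=2$ there are no blocking sets: the complement of one would be another, and each would contain at least four of the seven points. This settles that case, so suppose that $q\geq3$.

Let $m$ be the number of blue lines and let $c$ be the sum of their incidence vectors. Then $c(R)=m$ when $R$ is a red line, and $c(R)=m+q$ when $R$ is a blue line. By Lemma~\ref{colours}(i) and (ii), all coordinates of $c$ are positive, and $c(R)>m$ for every blocking set $R$. So for small $\varepsilon>0$ the vector
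\[
u=\frac{c-\varepsilon\allones}{m-\varepsilon r}
\]
lies in the face
\[
F=\{v\in Q(\cC): v(L)=1\text{ for every red line }L\}.
\]
Since $n<r^2$, the coordinate sum $(mr-\varepsilon n)/(m-\varepsilon r)$ of $u$ exceeds $r$. The red lines cover all points, so $F$ is bounded, and some vertex of $F$ has coordinate sum greater than $r$. This vertex of $Q(\cC)$ is neither $\frac1r\allones$ nor the incidence vector of a line. By Theorem~\ref{lehman}, it is the incidence vector of a blocking set in $b(\cC)$, and by the definition of $F$ this set has no red secant. Lemma~\ref{colours}(iii) now gives $q=3$ and $\Omega\cup\{y,z\}\in b(\cC)$.

Permuting the corners shows that $\Omega\cup\{x,y\}$ and $\Omega\cup\{x,z\}$ also belong to $b(\cC)$. In $b(\cC)$, delete the points outside $\Omega\cup\{x,y,z\}$ and contract $\Omega$. Every surviving hyperedge meets all three sides, and so contains at least two corners. The minor is therefore $\{\{x,y\},\{x,z\},\{y,z\}\}$, whose polyhedron has the vertex $(\frac12,\frac12,\frac12)$. This contradicts the fact that $b(\cC)$ is mni.
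\end{proof}

Obtaining a nonideal minor from the corners of a triangle is the device used in \cite{MPR} to reprove Novick's theorem. Faces of covering polyhedra on which minimum sets are tight were used by Kashiwabara and Sakuma \cite{KS} for a related problem on affine planes.

\section{Open Problems}

Both reductions need $4$-cycles, so our proofs do not bear on the following question from \cite{MPR}.

\begin{question}
Must a cubic Lehman graph with $k=1$ contain a $4$-cycle?
\end{question}

The proof of Theorem~\ref{planethm} splits the rows of the core into two classes and examines the face on which one class is tight. This can be attempted for any Lehman matrix, although Lemma~\ref{colours} is specific to planes.

\begin{question}
Which other Lehman matrices with $k>1$ can be excluded as cores of mni matrices by such a colouring of their rows?
\end{question}

\begin{thebibliography}{99}

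\bibitem{BGH}
E.~Boros, V.~Gurvich and S.~Hougardy, \emph{Recursive generation of partitionable graphs}, J. Graph Theory \textbf{41} (2002), 259--285.

\bibitem{BR}
W.~G. Bridges and H.~J. Ryser, \emph{Combinatorial designs and related systems}, J. Algebra \textbf{13} (1969), 432--446.

\bibitem{CGPW}
V.~Chv\'atal, R.~L. Graham, A.~F. Perold and S.~H. Whitesides, \emph{Combinatorial designs related to the strong perfect graph conjecture}, Discrete Math. \textbf{26} (1979), 83--92.

\bibitem{Cor}
G.~Cornu\'ejols, \emph{Combinatorial Optimization: Packing and Covering}, SIAM, Philadelphia, 2001.

\bibitem{CGT}
G.~Cornu\'ejols, B.~Guenin and L.~Tun\c{c}el, \emph{Lehman matrices}, J. Combin. Theory Ser. B \textbf{99} (2009), 531--556.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, second edition, Cambridge University Press, 2013.

\bibitem{KS}
K.~Kashiwabara and T.~Sakuma, \emph{On ideal minimally non-packing clutters}, arXiv:1210.4753.

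\bibitem{Leh}
A.~Lehman, \emph{The width-length inequality and degenerate projective planes}, in Polyhedral Combinatorics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{1}, Amer. Math. Soc., 1990, 101--105.

\bibitem{LM}
C.~L\"utolf and F.~Margot, \emph{A catalog of minimally nonideal matrices}, Math. Methods Oper. Res. \textbf{47} (1998), 221--241.

\bibitem{MPR}
D.~Mayhew, I.~Pivotto and G.~Royle, \emph{Structure of cubic Lehman matrices}, Electron. J. Combin. \textbf{26}(3) (2019), P3.54. Results are numbered as in arXiv:1805.07576.

\bibitem{Nov}
B.~Novick, \emph{Ideal $0,1$ matrices}, Ph.D. thesis, Carnegie Mellon University, 1990.

\bibitem{Wang}
J.~Wang, \emph{A new infinite family of minimally nonideal matrices}, J. Combin. Theory Ser. A \textbf{118} (2011), 365--372.

\end{thebibliography}

\end{document}
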